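# Exact formulas for partition ranks to every modulus, with a power-saving error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann evaluated the coefficients of the rank generating function at a root of unity of odd order $c$, with error $O_c(n^\varepsilon)$. We prove that for every order $c\ge2$ her series converges to the coefficient, and that her error term is $O_c(n^{-1/28+\varepsilon})$. We also extend her formula to the whole unit circle, with an error $O(n^\varepsilon)$ that is uniform in the point.

## 1. Results

Let $N(m,n)$ be the number of partitions of $n\ge1$ with rank $m$. Put $e(x)=e^{2\pi ix}$ and
$$A(u;n)=\sum_m N(m,n)e(mu),\qquad D=24n-1,\qquad \lambda=D/24 .$$
Let $\omega_{h,k}=e^{\pi i s(h,k)}$, where $s(h,k)$ is the Dedekind sum, and let $hh'\equiv-1\pmod k$. A starred sum runs over invertible residues. Define
$$\mathcal K_k(m)=\sum_{h\bmod k}^{*}\omega_{h,k}\,e\Big(-\frac{nh+mh'}k\Big),\qquad 
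I_k(\delta)=\sqrt{\frac2{k\lambda}}\,\sinh\frac{4\pi\sqrt{\delta\lambda}}k .$$

Let $u\in\mathbb R\setminus\mathbb Z$ and $k\ge1$. After replacing $u$ by $-u$ if necessary, write $ku=j+\beta$ with $j\in\mathbb Z$ and $0\le\beta\le\frac12$. Set
$$\delta_r=\tfrac1{24}+\tfrac32\beta^2-(r+\tfrac12)\beta,\qquad \mu_r=\tfrac12j(3j+1)+rj,$$
$$T_k(u;n)=2(-1)^j\sin(\pi u)\times\begin{cases}
\displaystyle I_k(\tfrac1{24})\sum_{h\bmod k}^{*}\omega_{h,k}\frac{e(-(nh+\mu_0h')/k)}{1-e(-jh'/k)},&\beta=0,\\[2mm]
\displaystyle\sum_{r\ge0,\ \delta_r>0}\mathcal K_k(\mu_r)\,I_k(\delta_r),&0<\beta<\frac16,\\[2mm]
0,&\beta\ge\frac16.\end{cases}$$
If $u=a/c$ with $c$ odd, this is the $k$-th term of Bringmann's formula. The first two cases give her terms containing $B_{a,c,k}$ and $D_{a,c,k}$ respectively.

### Previous results

Let $u$ have denominator $c$.

* Bringmann [B, Theorem 1.1] proved $A(u;n)=\sum_{k\le\sqrt n}T_k(u;n)+O_{c,\varepsilon}(n^\varepsilon)$ for odd $c$. The case $c=2$ is due to Andrews [A].
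* Bringmann and Ono [BO2] predicted that the full series gives an exact formula. They had proved this for $c=2$ [BO1]. Sun proved it for $c=3$ [S1] and for primes $c\ge5$ [S2].
* Andersen and Anderson [AA] proved exact formulas for Ramanujan's seventeen mock theta functions, using a general bound for Kloosterman sums attached to Weil representations. One of these functions is the generating function of $A(1/4;n)$.
* For truncation at a multiple of $\sqrt n$, the best error known to me is $O(n^{-1/147+\varepsilon})$ for $c=2,3$. It is due to Ahlgren and Dunn [AD] for $c=2$ and squarefree $D$, and to Sun [S1] for $c=2,3$ and all $n$.

### New results

**Theorem 1.** *Let $u$ be rational with denominator $c\ge2$. For every $n\ge1$,*
$$A(u;n)=\sum_{k=1}^\infty T_k(u;n).$$
*Moreover, for all $\kappa,\varepsilon>0$ and $X\ge\kappa\sqrt n$,*
$$A(u;n)=\sum_{k\le X}T_k(u;n)+O_{c,\kappa,\varepsilon}\big(X^{-1/14+\varepsilon}\big).$$
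*In particular, the error in Bringmann's theorem is $O_{c,\varepsilon}(n^{-1/28+\varepsilon})$.*

There is no condition on the factorization of $c$ or $D$. The exponent improves on $1/147$ also for $c=2,3$.

**Theorem 2.** *For all $u\in\mathbb R\setminus\mathbb Z$ and $n\ge1$,*
$$A(u;n)=\sum_{k\le\sqrt n}T_k(u;n)+O_\varepsilon(n^\varepsilon),$$
*where the implied constant does not depend on $u$.*

Thus Bringmann's error term is uniform in $c$. I do not prove that the full series converges for irrational $u$.

The number of partitions of $n$ with rank $\equiv a\pmod c$ is
$$\frac{p(n)}c+\frac1c\sum_{l=1}^{c-1}e(-al/c)A(l/c;n).$$
Theorem 1 therefore gives an exact formula for this number for every modulus. Theorem 2 and Fourier inversion give $N(m,n)$ with error $O(n^\varepsilon)$, uniformly in $m$.

### Method

The main estimate is Proposition 7, a bound for the Fourier coefficients of an arbitrary square-integrable automorphic function. It gives both the convergence of the series and its value.

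The averaging over levels and the bilinear treatment of Salié sums come from Iwaniec [I], whose method Duke [Du] extended to Maass forms. They obtain the saving $1/28$ for squarefree indices. We treat all indices by isolating a main term and showing that it vanishes, and we lose nothing in passing to a sharp cutoff. As in [BO1, S2], holomorphic forms are excluded by the Serre–Stark theorem. Theorem 2 uses Kloosterman's refinement of the circle method.

Throughout, $\varepsilon>0$ is small and may change from line to line.

## 2. The generating function at the cusps

### 2.1. Real $u$

Write $\tau=x+iy$, $q=e(\tau)$ and $\zeta^t=e(tz)$. Let
$$\mathcal M(z;\tau)=\frac1{\eta(\tau)}\sum_{l\in\mathbb Z}\frac{(-1)^lq^{l(3l+1)/2}\zeta^{1/2}}{1-\zeta q^l}
+\frac12\sum_{b\in\mathbb Z}\Big(\frac{12}b\Big)\Big(\operatorname{sgn}b-\operatorname{erf}\big(\sqrt{6\pi y}\,(\tfrac b6+\tfrac{\operatorname{Im}z}y)\big)\Big)q^{-b^2/24}\zeta^{-b/2}.$$
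In terms of Zwegers's completed Appell function, $\eta\mathcal M=\zeta^{-1}\widehat A_3(z,-\tau;\tau)=\widehat A_3(z,0;\tau)$. The function $\mathcal M$ is odd in $z$. For $j,l\in\mathbb Z$ and $\gamma=\begin{pmatrix}a&b\\k&d\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z)$, Zwegers's transformation laws [Z] read
$$\begin{aligned}\mathcal M(z+j\tau+l;\tau)&=(-1)^{j+l}e\big(3jz+\tfrac32j^2\tau\big)\mathcal M(z;\tau),\\
\mathcal M\Big(\frac z{k\tau+d};\gamma\tau\Big)&=\overline{\nu_\eta}(\gamma)\,(k\tau+d)^{1/2}e\Big(\frac{-3kz^2}{2(k\tau+d)}\Big)\mathcal M(z;\tau).\end{aligned}\tag{2.1}$$
Here $\nu_\eta$ is the multiplier of $\eta$. For $k>0$ it equals $e(\frac{a+d}{24k}-\frac18)\,\omega_{-d,k}$. The formula in [K, §4.1] and quadratic reciprocity also give
$$\nu_\eta(\gamma)=\Big(\frac kd\Big)e\Big(\frac{d-1}8-\frac{kd}{24}\Big)\qquad(k,d>0,\ 24\mid b).\tag{2.2}$$

Put $H(\tau)=-2i\sin(\pi u)\mathcal M(u;\tau)$, which is even in $u$. By the Lambert series for ranks [ASD], the first sum in $\mathcal M$ contributes $q^{-1/24}(1+\sum_nA(u;n)q^n)$. The second sum has only negative frequencies. Hence
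$$A(u;n)=\int_0^1H(\tau)e(-\lambda\tau)\,dx.\tag{2.3}$$

Fix $h/k$ and normalize $u,j,\beta$ as in §1. Write $\tau=h/k+\sigma$ and $y'=y/(k|\sigma|)^2$. For integers $m,r$ put
$$\langle m,r\rangle=e\Big(\frac{(m-\mu_r)h'}k+\frac{\delta_r-m}{k^2\sigma}\Big),\qquad \zeta=e\Big(-\frac{jh'}k-\frac\beta{k^2\sigma}\Big).$$
Then $\zeta\langle m,r\rangle=\langle m,r+1\rangle$ and $|\langle m,r\rangle|=e^{2\pi(\delta_r-m)y'}$. Call $\sum c_{m,r}\langle m,r\rangle$ a *bounded series* if the $c_{m,r}$ depend only on $\beta$ and $y'$, and $\sum|c_{m,r}\langle m,r\rangle|$ is at most an absolute constant.

**Lemma 3.** *For $y'\ge\frac12$ there is a bounded series $U$ such that*
$$H(\tau)=2(-1)^j\sin(\pi u)\,\omega_{h,k}\,e\Big(\frac{-h}{24k}\Big)(-ik\sigma)^{-1/2}\Big(\Pi+\frac U{1-\zeta}\Big).\tag{2.4}$$
*Here $\Pi=\langle0,0\rangle/(1-\zeta)$ if $\beta=0$, and $\Pi=0$ if $\beta\ge\frac16$. Otherwise, with $r_0$ the least $r$ for which $\delta_r\le0$,*
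$$\Pi=\sum_{0\le r<r_0}\langle0,r\rangle=\frac{\langle0,0\rangle-\langle0,r_0\rangle}{1-\zeta}.$$

*Proof.* Take $a=h'$ and $d=-h$, so that $\tau'=\gamma\tau=h'/k-1/(k^2\sigma)$. Put $q'=e(\tau')$ and $z=\beta\tau'-h'u$. Then $e(z)=\zeta$ and $u/(k\tau+d)=-(z+j\tau')$. By (2.1), formula (2.4) holds with its last factor replaced by $\phi\,\mathcal M(z;\tau')$, where
$$\phi=e\Big(\frac{h'}k\big(\tfrac1{24}+\tfrac32\beta^2-\tfrac32j^2\big)-\tfrac32\beta^2\tau'\Big).$$
Substitution gives $\phi\,q'^{\,m-1/24}\zeta^{r+1/2}=\langle m,r\rangle$.

The first sum in $\mathcal M$ contributes
$$\frac{\phi}{\eta(\tau')}\Big(\frac{\zeta^{1/2}}{1-\zeta}+\sum_{l\ge1}(-1)^lq'^{\,l(3l+1)/2}\Big(\frac{\zeta^{1/2}}{1-\zeta q'^{\,l}}-\frac{\zeta^{-1/2}}{1-\zeta^{-1}q'^{\,l}}\Big)\Big).$$
We have $|\phi q'^{-1/24}|\le|q'|^{-5/12}$ and $|q'|^{1/2}\le|\zeta|\le1$. So this contribution is $(\langle0,0\rangle+U_1)/(1-\zeta)$ for a bounded series $U_1$.

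In the second sum, replace $\operatorname{sgn}b$ by the sign of $t=b/6+\beta$, counting $0$ as positive. This splits off the term $-\langle0,0\rangle$ when $\beta\ge\frac16$, and nothing otherwise. The remaining terms have size at most $e^{-6\pi y't^2}e^{3\pi y't^2}$, so they form a bounded series.

It remains to note that $|\langle0,r_0\rangle|\le1$ for $0<\beta<\frac16$, and that $|\langle0,1\rangle|\le1$ for $\frac16\le\beta\le\frac12$. ∎

### 2.2. Rational $u$

From here to the end of §6, $u$ has denominator $c\ge2$, and implied constants may depend on $c$ and $\kappa$.

Let $\Gamma=\pm\Gamma_1(c)$. By (2.1), $H(\gamma\tau)=\nu(\gamma)(k\tau+d)^{1/2}H(\tau)$ for $\gamma\in\Gamma$, where
$$\bar\nu(\gamma)=\nu_\eta(\gamma)\xi(a,k),\qquad \xi(a,k)=\pm(-1)^{(k+a\mp1)u}e\big(-\tfrac32aku^2\big)\quad\text{if }a\equiv\pm1\ (\mathrm{mod}\ c).\tag{2.5}$$
Since $H\neq0$, $\nu$ is a multiplier system of weight $1/2$. Set $\xi=0$ for all other $a$. Then $\xi$ has period $2c$ in $a$ and in $k/c$, and $\xi(-a,-k)=-\xi(a,k)$.

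For a cusp $\mathfrak a=h/k$, put $y_{\mathfrak a}=y'$, and let $H_{\mathfrak a}$ be the contribution of $\Pi$ to (2.4). Write $H_{\mathfrak a}=\sum_\delta H_{\mathfrak a,\delta}$, where $H_{\mathfrak a,\delta}$ is a bounded constant times $(-ik\sigma)^{-1/2}e(\delta/(k^2\sigma))$. Here $\delta$ runs over a finite set of positive numbers depending only on $c$. Also put $y_\infty=y$ and $H_\infty=H_{\infty,1/24}=e(-\tau/24)$.

Either $\beta\ge1/c$, or $\zeta$ is a nontrivial $c$-th root of unity. Hence $|1-\zeta|\gg1$, and
$$y^{1/4}|H-H_{\mathfrak a}|\ll y_{\mathfrak a}^{1/4}\qquad(y_{\mathfrak a}\ge\tfrac12).\tag{2.6}$$
This estimate determines the exponentially growing terms $H_{\mathfrak a,\delta}$ uniquely. Therefore
$$H_{\gamma\mathfrak a,\delta}(\gamma\tau)=\nu(\gamma)(k\tau+d)^{1/2}H_{\mathfrak a,\delta}(\tau)\tag{2.7}$$
for every cusp $\mathfrak a$ and every $\gamma\in\Gamma$ with bottom row $(k,d)$.

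Define $C_k(\delta)$ by
$$\sum_{h\bmod k}^{*}e(-\lambda h/k)H_{h/k,\delta}(h/k+\sigma)=C_k(\delta)(-ik\sigma)^{-1/2}e\big(\delta/(k^2\sigma)\big).\tag{2.8}$$
Then $T_k(u;n)=\sum_\delta C_k(\delta)I_k(\delta)$.

## 3. Kloosterman sums

Let $\chi$ be a real character modulo $m$, and let $\Xi$ have period $L\mid m$ and satisfy $|\Xi|\le1$. Then
$$\sum_{d\bmod m}^{*}\chi(d)\Xi(d)e\Big(\frac{sd+t\bar d}m\Big)\ll_{L,\varepsilon}m^{1/2+\varepsilon}(s,t,m)^{1/2}.\tag{3.1}$$
For $\Xi=1$ this is the Weil–Salié bound [IK, Chapters 11–12]. In general, expand $\Xi$ in additive characters and use $(s+lm/L,t,m)\le L(s,t,m)$.

In $\mathcal K_k(m)$, lift $d=-h$ to the units modulo $24k$ and choose $h'=\bar d\bmod 24k$. Then (2.2) and (3.1) give
$$\mathcal K_k(m)\ll_\varepsilon k^{1/2+\varepsilon}(D,24m+1,k)^{1/2},\tag{3.2}$$
with a constant depending only on $\varepsilon$. If $\zeta^c=1\ne\zeta$, then $(1-\zeta)^{-1}=-\frac1c\sum_{r=0}^{c-1}r\zeta^r$. So in all cases
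$$C_k(\delta)\ll k^{1/2+\varepsilon}(D,k)^{1/2}.\tag{3.3}$$
For an interval $I\subset[1,M]$, summing over the divisors of $D$ gives
$$\sum_{k\in I}(D,k)^{1/2}\ll D^\varepsilon(|I|+M^{1/2}).\tag{3.4}$$

Let $\Gamma_\infty$ be the stabilizer of $\infty$. We also need
$$S(k)=\sum_\gamma\bar\nu(\gamma)e\big(\lambda(a+d)/k\big),$$
where $\gamma$ runs over the classes in $\Gamma_\infty\backslash\Gamma/\Gamma_\infty$ with lower left entry $k>0$. This sum vanishes unless $c\mid k$.

From now on $q$ denotes a positive integer with $c\mid q\mid(6cD)^\infty$. Euler's product gives $\sum_qq^{-\varepsilon}\ll D^\varepsilon$. Let $D_q$ be the largest divisor of $D$ coprime to $q$.

**Lemma 4.** *Let $k=qr$ with $(r,6qD)=1$. Then*
$$k^{-1/2}S(k)=\Psi_q(r)\sum_{v^2\equiv1\ (\mathrm{mod}\ r)}e\big(D\,\overline{12q}\,v/r\big).$$
*Here $\Psi_q$ is an even periodic function on $\mathbb Z$, supported on $(r,6qD)=1$. It is the product of the Jacobi symbol $(\frac r{D_q})$ and a function of period $24q$ and size $O(q^\varepsilon(D,q)^{1/2})$. In particular, $S(k)\ll k^{1/2+\varepsilon}(D,k)^{1/2}$.*

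*Proof.* Lift $d$ to the units modulo $24k$ as above, and apply (2.2) and (2.5). Quadratic reciprocity gives
$$\Big(\frac kd\Big)e\Big(\frac{d-1}8\Big)=\Big(\frac qd\Big)\Big(\frac dr\Big)e\Big(\frac{r(d-1)}8\Big).$$
The sum now factors into sums modulo $24q$ and modulo $r$. With $s=D\,\overline{24q}$, the second is Salié's sum [IK, Lemma 12.4]:
$$\sum_{d\bmod r}^{*}\Big(\frac dr\Big)e\Big(\frac{s(d+\bar d)}r\Big)=e\Big(\frac{1-r}8\Big)\Big(\frac{2s}r\Big)\sqrt r\sum_{v^2\equiv1\ (\mathrm{mod}\ r)}e\Big(\frac{2sv}r\Big).$$
This proves the formula with
$$\Psi_q(r)=\frac{\varphi(q)}{\varphi(24q)\sqrt q}\,e\Big(\frac{1-2r}8\Big)\Big(\frac{3qD}r\Big)\sum_{d\bmod24q}^{*}\Big(\frac qd\Big)\xi(\bar d,qr)\,e\Big(\frac{(3-q)rd}{24}+\frac{D\bar r(d+\bar d)}{24q}\Big).$$
The periodicity follows from reciprocity, and the size from (3.1). Both quadratic symbols extend to even Dirichlet characters. Under $(r,d)\mapsto(-r,-d)$, the factors $\xi$ and $e(\frac{1-2r}8)$ change sign and the others are unchanged. So $\Psi_q$ is even. ∎

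**Lemma 5.** *Let $p\equiv1\pmod{24}$ be a prime not dividing $c$. For fixed $n$ and $p$,*
$$\sum_{k\le K,\ p\mid k}k^{-1/2}S(k)=o(K)\qquad(K\to\infty).$$

*Proof.* The $S(k)$ with $p\mid k$ are Kloosterman sums for $\Gamma_p=\Gamma\cap\Gamma_0(p)$ and $\nu$. Goldfeld and Sarnak [GS, Theorem 2] prove, for any subgroup of finite index and any multiplier system, that
$$\sum_{k\le K,\ p\mid k}\frac{S(k)}k=\sum_ic_iK^{2s_i-1}+O(K^{1/3+\varepsilon}).$$
The finite sum is over the eigenvalues $s_i(1-s_i)<\frac14$ of the weight $1/2$ Laplacian, with $s_i>\frac12$. One has $s_i\le\frac34$, with equality only for eigenfunctions $y^{1/4}g$, where $g$ is a holomorphic modular form of weight $1/2$. By partial summation, it suffices to show that $(\Gamma_p,\nu)$ has no such form $g\ne0$.

Suppose it has one. By (2.2) and (2.5), $g(24\tau)$ has the theta multiplier on $\Gamma_1(576c^2p)$. By Serre and Stark [SS], such a form is a combination of unary theta series. Thus
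$$g=\sum_tg_t,\qquad g_t(\tau)=\sum_{m\in\mathbb Z}\psi_t(m)e(tm^2\tau/24),$$
where $t\mid6cp$ is squarefree and $\psi_t$ is periodic. The exponents of $g$ lie in $-\frac1{24}+\mathbb Z$, so some $g_t\ne0$ has $t\equiv-1\pmod{24}$. This $t$ is coprime to $6$ and is neither $1$ nor $p$. It therefore has a prime factor $\ell\ge5$ dividing $c$.

By Poisson summation, $\tau^{-1/2}g_t(-1/\tau)$ is a Fourier series whose exponents are $6/t$ times rational squares. It is not constant, because $g_t$ is periodic and nonzero. Different $t$ give disjoint sets of nonzero exponents. Hence $g^*(\tau)=\tau^{-1/2}g(-1/\tau)$ has an exponent $\mu\neq0$ of odd $\ell$-adic valuation.

Now apply (2.5) to $\begin{pmatrix}1&0\\k&1\end{pmatrix}$ with $k=24cp$. It gives $g^*(\tau-k)=e(\frac32ku^2)g^*(\tau)$, so $k(\mu+\frac32u^2)\in\mathbb Z$. If $\ell^f\,\|\,c$, then $k$ has valuation $f$ and $\frac32u^2$ has valuation $-2f$. Thus $\mu$ has the even valuation $-2f$, a contradiction. ∎

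## 4. Averaging over the level

Let $n\ll Y$ and $2\le P\le Y$. Let $\mathcal P$ be the set of primes $p\in(P,2P]$ with $p\equiv1\pmod{24}$ and $p\nmid cD$.

**Proposition 6.** *Let $1\le K\le Y$, $1\le L\le P$ and $Z=1+\lambda/K$. Let $V$ be supported in $(K,2K]$, with $|V|\le1$ and total variation $O(Z)$. Then*
$$\Sigma:=\sum_{p\in\mathcal P}\sum_{p\mid k}\frac{S(k)}{\sqrt k}V(k)\ll Y^\varepsilon\Big(KL^{-1/2}+K^{7/8}Z^{1/2}P^{3/8}+ZY^{1/2}PL^{3/2}\Big).$$

*Proof.* The roots $v$ in Lemma 4 correspond to coprime factorizations $r=ab$, with $v\equiv-1\pmod a$ and $v\equiv1\pmod b$. Thus $v\equiv1-2b\bar b\equiv-(1-2a\bar a)\pmod r$, with inverses taken modulo $a$ and $b$ respectively. Put $V^\pm(t)=V(t)e(\pm2\lambda/t)$ and
$$f^\pm_{p,q,a}(b)=\mathbf 1_{p\mid ab}\,\mathbf 1_{(a,b)=1}\,\Psi_q(ab)\,e\Big(\mp\frac{D\,\overline{ab}}{12q}\mp\frac{D\,\overline{6qb}}a\Big).$$
Since $\overline{12q}/r\equiv1/(12qr)-\bar r/(12q)\pmod1$, $\Sigma$ is the sum over $p,q,a,b$ of
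$$f^+_{p,q,a}(b)V^+(qab)=f^-_{p,q,b}(a)V^-(qab).\tag{4.1}$$

We use completion in the following form. If $f$ has period $m$, and $W$ has compact support and total variation $O(Z)$, then
$$\sum_bf(b)W(b)=\operatorname{mean}(f)\int W+O\Big(Z\log(2m)\max_l\Big|\sum_{b\bmod m}f(b)e(lb/m)\Big|\Big).\tag{4.2}$$

**Step 1: the terms with $q\min(a,b)\le L$.** By (4.1), these contribute
$$\sum_\pm\sum_p\sum_{qa\le L}\sum_{b>a}f^\pm_{p,q,a}(b)V^\pm(qab).$$
We may assume $(a,6qD)=1$. Then $f^\pm_{p,q,a}$ factors into functions with the pairwise coprime periods $24q$, $\operatorname{rad}D_q$ and $[a,p]$. Their complete exponential sums are respectively
$$O\big(q^{1+\varepsilon}(D,q)^{1/2}\big),\qquad O(D_q^{1/2}),\qquad O(a^{1/2+\varepsilon}).$$
The second bound uses Gauss sums at primes dividing $D_q$ to an odd power, and the trivial bound at the other primes. The third is (3.1).

Since $\Psi_q$ is even, $f^-_{p,q,a}(b)=f^+_{p,q,a}(-b)$. Both signs therefore have the same mean $m_{p,q,a}$. Its factor modulo $a$ is a Ramanujan sum of size at most $1$, so $m_{p,q,a}\ll q^{1/2+\varepsilon}/[a,p]$. As $(D,q)D_q\le D$, (4.2) gives
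$$\sum_{b>a}f^\pm_{p,q,a}(b)V^\pm(qab)=\frac{m_{p,q,a}}{qa}\int V^\pm+O\big((qaPD)^\varepsilon Zq(Da)^{1/2}\big).\tag{4.3}$$
The error term also absorbs the integral over $0<b\le a$. Formula (4.3) holds for every $K\ge1$. Summed over $p$ and $qa\le L$, its errors give the third term of the proposition.

**Step 2: the main term vanishes.** We have $\sum_{p\in\mathcal P}1/[a,p]\ll a^{-1+\varepsilon}$. So
$$\mathfrak S=\sum_{p,q,a}\frac{m_{p,q,a}}{qa}$$
converges absolutely, and its terms with $qa>L$ contribute $O(Y^\varepsilon L^{-1/2})$.

To evaluate $\mathfrak S$, fix $n$ and $P$, take $V=\mathbf 1_{(K,2K]}$, and let $K\to\infty$. The terms of $\Sigma$ with $q>K^{1/10}$ contribute $O(K^{19/20+\varepsilon})$ by Lemma 4. For the other $q$, apply (4.3) to all $a\le(2K/q)^{1/2}$. The errors total $O(K^{31/40+\varepsilon})$, and $\int V^\pm=K+O(1)$. Hence $\Sigma=2\mathfrak SK+o(K)$, and Lemma 5 forces $\mathfrak S=0$.

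Returning to the given $K$ and $V$, the main terms in Step 1 therefore total $O(Y^\varepsilon KL^{-1/2})$.

**Step 3: the terms with $qa,qb>L$.** There are $O(Y^\varepsilon)$ choices of $q$ and of dyadic ranges $A<a\le2A$, $B<b\le2B$. Here $A,B\ge L/q$ and $AB\asymp R:=K/q$. Fix one choice, and let $\mathcal B$ be the contribution of the terms with $p\mid a$. The terms with $p\mid b$ are handled identically, by (4.1).

Write $a=pa'$. Apply Cauchy–Schwarz over the $O(qR/P)$ triples $(a',b,\ p\bmod24q)$, keeping the sum over $p$ inside. This removes $(\frac{a'b}{D_q})$ and the factor of period $24q$, whose square is $O(q^{1+\varepsilon})$. After opening the square, the diagonal $p_1=p_2$ contributes $O(R)$. There are $O(P^2/q)$ pairs $p_1\ne p_2$ with $p_1\equiv p_2\pmod{24q}$. We can carry this out with either side of (4.1).

With the left side, keep the condition $(a',6qD)=1$ and sum over $b$ first. The summand is a weight of variation $O(Z)$ times
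$$\mathbf 1_{(b,a'p_1p_2)=1}\,e\Big(\frac{D(p_1-p_2)\overline{6qb}}{a'p_1p_2}\Big).$$
By (4.2), (3.1) and the bound for Ramanujan sums, the sum over $b$ is
$$\ll Y^\varepsilon(p_1-p_2,a')\Big(\frac B{AP}+Z(AP)^{1/2}\Big).$$

With the right side, keep the condition $(b,6qD)=1$ and sum over $a'$ first. The phase is $e\big(D(p_2-p_1)\overline{6qp_1p_2a'}/b\big)$, and the sum over $a'$ is
$$\ll Y^\varepsilon(p_1-p_2,b)\Big(\frac A{PB}+ZB^{1/2}\Big).$$

The greatest common divisors are $O(Y^\varepsilon)$ on average over the remaining variable. Taking the better estimate, we obtain
$$|\mathcal B|^2\ll Y^\varepsilon qR^2\Big(\frac qL+Z\min\Big(\frac{(AP)^{1/2}}B,\frac{PB^{1/2}}A\Big)\Big).$$
The minimum is at most the geometric mean, which is $O(P^{3/4}R^{-1/4})$. Hence $|\mathcal B|^2\ll Y^\varepsilon(K^2/L+K^{7/4}ZP^{3/4})$. ∎

## 5. Fourier coefficients of square-integrable functions

Let $\mathrm{SL}_2(\mathbb Z)$ act on $\mathbb H\times\mathbb R/\pi\mathbb Z$ by $\gamma(\tau,\theta)=(\gamma\tau,\theta+\alpha)$, where $\alpha=\arg(k\tau+d)\in(-\pi,\pi]$. The measure $y^{-2}dx\,dy\,d\theta$ is invariant. Let $\mathcal H$ be the space of functions that satisfy
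$$f(\gamma(\tau,\theta))=\nu(\gamma)e^{i\alpha/2}f(\tau,\theta)\qquad(\gamma\in\Gamma)$$
and are square-integrable modulo $\Gamma$. Put
$$W_f(y,\theta)=\int_0^1f(x+iy,\theta)e(-\lambda x)\,dx.$$
Fix a smooth real function $w$ supported in $[-\frac14,\frac14]$ with $\int w=1$.

**Proposition 7.** *Let $Y$ be large, $n\ll Y$ and $Y^{-1/10}\le\rho\le1$. For every $f\in\mathcal H$,*
$$\operatorname{Av}(f):=\iint W_f(e^{\rho s}/Y,\rho t)\,w(s)w(t)\,ds\,dt\ \ll_w\ \rho^{-1/2}Y^{-2/7+\varepsilon}\|f\|.$$

*Proof.* Take $P=\rho Y^{1/7}\ge Y^{3/70}$. Only $O(1)$ primes larger than $P$ divide $cD$, so $|\mathcal P|\gg P/\log P$. Put
$$\psi(y,\theta)=Yy\,w\big(\rho^{-1}\log (Yy)\big)\,w_\rho(\theta),$$
where $w_\rho$ is the $\pi$-periodic extension of $w(\theta/\rho)$. For $p\in\mathcal P$, form the Poincaré series
$$G_p(\tau,\theta)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_p}\bar\nu(\gamma)e^{-i\alpha/2}\,\psi(\operatorname{Im}\gamma\tau,\theta+\alpha)\,e(\lambda\operatorname{Re}\gamma\tau).$$
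Unfolding gives $\langle f,G_p\rangle_{\Gamma_p}=\rho^2Y\operatorname{Av}(f)$. Since $[\Gamma:\Gamma_p]\le p+1$, Cauchy–Schwarz and summation over $p$ give
$$\rho^4Y^2|\operatorname{Av}(f)|^2\ll\|f\|^2\log Y\sum_{p\in\mathcal P}\|G_p\|_{\Gamma_p}^2.\tag{5.1}$$

Unfolding again, and writing $\tau=-d/k+\sigma$ in each double coset, gives
$$\|G_p\|_{\Gamma_p}^2=O(\rho^2Y)+\sum_{p\mid k}S(k)J(k),$$
where, with $\sigma=x+iy$ and $\alpha=\arg\sigma$,
$$J(k)=\iiint\psi(y,\theta)\,\psi\Big(\frac y{k^2|\sigma|^2},\theta+\alpha\Big)e^{-i\alpha/2}\,e\Big(-\lambda\operatorname{Re}\Big(\sigma+\frac1{k^2\sigma}\Big)\Big)\frac{dx\,dy\,d\theta}{y^2}.$$

Let $\Theta(\alpha)=\int_0^\pi w_\rho(\theta)w_\rho(\theta+\alpha)\,d\theta$. Then $\Theta\ll\rho$ and $\Theta'\ll1$, and $\Theta$ vanishes unless $\alpha$ is within $\rho/2$ of $0$ or $\pi$. Substitute $\sigma=e^{s+i\alpha}/k$, and then $\sin\alpha=ke^t/Y$. We find that $J(k)$ is the sum, over the two branches of $\alpha$, of
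$$\frac Yk\int\frac{e^{t-i\alpha/2}\,\Theta(\alpha)}{|\cos\alpha|}\int w\Big(\frac{t+s}\rho\Big)w\Big(\frac{t-s}\rho\Big)e\Big(-\frac{2\lambda}k\cos\alpha\cosh s\Big)ds\,dt.$$
On the support we have $|s|,|t|\le\rho/4$, $k\le\rho Y$ and $k\,\partial\alpha/\partial k=\tan\alpha\ll\rho$.

Let $K<k\le2K$ and $Z=1+\lambda/K$. The trivial bound and van der Corput's second derivative test show that the $s$-integral is $O(\min(\rho,Z^{-1/2}))$. The same holds with an extra factor $\cosh s$. Hence
$$|J(k)|+\frac kZ|J'(k)|\ll\frac{\rho^3Y}K\,\mathfrak m,\qquad \mathfrak m=\min(1,\rho^{-1}Z^{-1/2})\le\rho^{-1/4}Z^{-1/8}.$$

We claim that for every $K\le\rho Y$,
$$\frac1{\rho^3Y}\sum_{p\in\mathcal P}\ \sum_{K<k\le2K,\ p\mid k}S(k)J(k)\ll Y^{3/7+\varepsilon}.$$
For $K\le Y^{6/7}$, Lemma 4 and (3.4) bound the left side by $Y^\varepsilon K^{1/2}$, which suffices. For larger $K$, apply Proposition 6 with $L=KY^{-6/7}\le P$. Since $KZ\ll Y$, the left side is
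$$\ll Y^\varepsilon\Big(Y^{3/7}+\rho^{-1/4}(KZP)^{3/8}+KZPY^{-11/14}\Big)\ll Y^\varepsilon\big(Y^{3/7}+\rho^{1/8}Y^{3/7}+Y^{5/14}\big).$$
This proves the claim. Therefore
$$\sum_p\|G_p\|_{\Gamma_p}^2\ll\rho^2YP+\rho^3Y^{10/7+\varepsilon}\ll\rho^3Y^{10/7+\varepsilon},$$
and (5.1) completes the proof. ∎

## 6. Proof of Theorem 1

### 6.1. Convergence and the size of the tail

Fix $\delta$ and write $C_k=C_k(\delta)$. We prove
$$\sum_{X<k\le X'}C_k\ll X^{10/7+\varepsilon}\qquad(\kappa\sqrt n\le X\le X'\le2X).\tag{6.1}$$
We may assume that $X$ is large. Put $Y=X^2$.

Apply a smooth dyadic partition of unity at both ends of $(X,X']$. It writes the indicator of this interval as a bounded function supported within $O(X^{9/10})$ of the endpoints, plus $O(\log X)$ functions $g(k/X)$. For each $g$ there is an $M\in[1,X^{1/10}]$ such that $g^{(i)}\ll_iM^i$ and $g$ is supported in a subinterval of $[1,2]$ of length $O(1/M)$.

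By (3.3) and (3.4), the endpoints contribute $O(X^{7/5+\varepsilon})$, which is acceptable. It remains to treat one function $g$, and we do so by realizing its sum as a Fourier coefficient.

For $|\vartheta|<\pi/2$ put
$$E(v,\vartheta;s)=\frac{v^{1/4}e^{2\pi\delta v-i\vartheta/2}\,e\big((s-\delta v)\tan\vartheta\big)}{\cos^2\vartheta},\qquad 
\Omega\big(v,\tfrac\pi2+\vartheta\big)=\frac{w(\vartheta)\,g(v^{-1/2}\cos\vartheta)}{E(v,\vartheta;\lambda/Y)}.$$
Extend $\Omega$ with period $\pi$ in its second variable. Its support has measure $O(1/M)$ and lies in $\frac15\le v\le1$. Its derivatives of order $i$ are $O(M^i)$.

Put $\theta_{h/k}=\theta+\arg(\tau-h/k)$ and $\theta_\infty=\theta$. Define
$$f(\tau,\theta)=y^{1/4}\sum_{\mathfrak a\in\mathbb Q\cup\{\infty\}}H_{\mathfrak a,\delta}(\tau)\,\Omega(y_{\mathfrak a},\theta_{\mathfrak a}).$$
At any point only $O(1)$ cusps have $y_{\mathfrak a}\ge\frac15$, so $f$ is bounded. By (2.7), $f\in\mathcal H$. Its support has measure $O(1/M)$ modulo $\Gamma$, so $\|f\|\ll M^{-1/2}$.

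For $y<\frac15$ the cusp $\infty$ contributes nothing. Unfold using (2.8), and substitute $\sigma=y(i-\tan\vartheta)$. This gives
$$W_f(y,\theta)=y\sum_kC_k\int_{-\pi/2}^{\pi/2}E(v,\vartheta;\lambda y)\,\Omega\big(v,\tfrac\pi2+\vartheta+\theta\big)\,d\vartheta,\qquad v=\frac{\cos^2\vartheta}{k^2y}.$$
In particular,
$$W_f(1/Y,0)=Y^{-1}\sum_kC_k\,g(k/X).$$

When $|\log (Yy)|\le\frac14$ and $|\theta|\le\frac14$, only $k\asymp X$ and $|\vartheta|\le\frac12$ occur. Since $C_k\ll k$, the derivatives of $W_f$ of order $i$ in $(\log y,\theta)$ are $O(M^i)$ there.

Choose an integer $i\ge2/\varepsilon$, and choose $w$ so that its moments of orders $1,\dots,i-1$ vanish. Take $\rho=M^{-1}Y^{-\varepsilon}$. Taylor's theorem gives $\operatorname{Av}(f)=W_f(1/Y,0)+O(Y^{-2})$. By Proposition 7,
$$\sum_kC_k\,g(k/X)\ll Y^{5/7+\varepsilon}(\rho M)^{-1/2}\ll X^{10/7+3\varepsilon}.$$
This proves (6.1).

For $k\ge\kappa\sqrt n$, $I_k(\delta)$ is decreasing in $k$ and is $O(k^{-3/2})$. Partial summation over dyadic intervals now shows that $\sum_kT_k$ converges, and that
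$$\sum_{k>X}T_k(u;n)\ll X^{-1/14+\varepsilon}\qquad(X\ge\kappa\sqrt n).\tag{6.2}$$
It also shows that each series $\sum_kC_k(\delta)k^{-3/2}$ converges.

### 6.2. The value of the series

Fix $n$. The horoballs $\{y_{\mathfrak a}>1\}$ are disjoint. Let $F=H-H_{\mathfrak a}$ in the horoball at $\mathfrak a$, and let $F=H$ outside all of them. That outside region is compact modulo $\Gamma$. So by (2.6) and (2.7), the function $f(\tau,\theta)=y^{1/4}F(\tau)$ lies in $\mathcal H$.

Let $y=X^{-2}<1$. By (2.3) and (2.8),
$$\mathcal E(y):=\int_0^1F(\tau)e(-\lambda\tau)\,dx=A(u;n)-\sum_\delta\sum_{k<X}C_k(\delta)\int(-ik\sigma)^{-1/2}e\Big(\frac\delta{k^2\sigma}-\lambda\sigma\Big)d\sigma.$$
The last integral runs along the chord of the horoball at height $y$. Move it to the upper arc of the boundary circle, parametrized by $\sigma=i/(k^2s)$ with $s=1-it$. It becomes
$$k^{-3/2}\int_{|s|\le X/k}s^{-3/2}\exp\Big(2\pi\delta s+\frac{2\pi\lambda}{k^2s}\Big)dt.\tag{6.3}$$
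Taken over all real $t$, this expression equals $I_k(\delta)$, as one sees by expanding in powers of $\lambda$ and applying Hankel's formula. Hence (6.3) equals
$$I_k(\delta)-k^{-3/2}G(k/X)+O_n(k^{-5/2}X^{-1}),\qquad G(v)=\int_{|s|>1/v}s^{-3/2}e^{2\pi\delta s}\,dt.$$

Since $C_k(\delta)\ll k$, the error terms contribute $O_n(1/X)$ in total. The function $G$ has bounded variation on $(0,1]$, and $G(0+)=0$. As $\sum C_k(\delta)k^{-3/2}$ converges, Abel summation gives
$$\sum_{k<X}C_k(\delta)k^{-3/2}G(k/X)\to0\qquad(X\to\infty).$$
Thus $\mathcal E(y)\to\mathcal L:=A(u;n)-\sum_{k\ge1}T_k(u;n)$ as $y\to0$.

Finally, $W_f(y,\theta)=y^{1/4}e^{-2\pi\lambda y}\mathcal E(y)$. Proposition 7 with $\rho=Y^{-1/100}$ gives
$$Y^{-1/4}\big(\mathcal L+o(1)\big)\ll Y^{1/200-2/7+\varepsilon}\qquad(Y\to\infty).$$
Since $\frac27-\frac1{200}>\frac14$, we conclude that $\mathcal L=0$. Together with (6.2), this proves Theorem 1. ∎

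## 7. Proof of Theorem 2

Now $u$ is any real non-integer, and implied constants depend only on $\varepsilon$. We use only §2.1, the bounds (3.2) and (3.4), and the evaluation of (6.3).

**Step 1: the contour.** Let $N=\lfloor\sqrt n\rfloor$. In (2.3) take $y=N^{-2}$ and use the Farey dissection of order $N$. The arc at $h/k$ is
$$-\frac1{k(k+k_1)}\le\operatorname{Re}\sigma\le\frac1{k(k+k_2)},$$
where $k_1,k_2\in(N-k,N]$ and $-k_1\equiv k_2\equiv h'\pmod k$. It lies in the segment $|\operatorname{Re}\sigma|\le1/(kN)$ and contains the middle half of that segment.

Join both ends of the segment downwards to $0$ along the circle on which $y'$ is constant. This gives a closed convex contour $\mathcal C$ that does not depend on $h$. On $\mathcal C$ we have $y'\ge\frac12$, $|\sigma|\ll1/(kN)$ and $e(-\lambda\sigma)\ll1$. Off the middle half of the segment we also have $y'\le4$, so $(1-\zeta)\Pi$ is a bounded series there.

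Integrating the $\Pi$-term of (2.4) over $\mathcal C$ and summing over $h$ gives exactly $T_k$, as in (6.3). The error consists of the $U$-term on the Farey arc and the $\Pi$-term on the rest of $\mathcal C$.

For fixed $\sigma$, the condition that $\sigma$ lies on the Farey arc restricts $h'$ to an interval modulo $k$. The indicator of that interval, or of its complement, has Fourier coefficients of total size $O(\log 2k)$. Expanding the bounded series, we see that the error for the denominator $k$ is
$$\ll\log(2N)\int_{\mathcal C}|k\sigma|^{-1/2}\,|\sin\pi u|\,\max_{m\in\mathbb Z}|\Sigma_m|\,|d\sigma|,\qquad 
\Sigma_m=\sum_{h\bmod k}^{*}\omega_{h,k}\frac{e(-(nh+mh')/k)}{1-\zeta}.\tag{7.1}$$

**Step 2: the sums $\Sigma_m$.** Put $g=(j,k)$, $k_0=k/g$, $b=k_0\beta/k^2$ and
$$B_k=\min(1/\beta,k_0)\,(D,g)^{1/2}+(D,k)^{1/2},\qquad \Lambda(s)=1+\frac{\min(1,|s|)}{|1-e(s)|},$$
with $\Lambda(0)=1$. We claim that
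$$|\sin\pi u|\,|\Sigma_m|\ll N^\varepsilon k^{1/2}B_k\,\Lambda(-b/\sigma).\tag{7.2}$$

For $d\mid(D,k)$, the condition $d\mid24(m+rj)+1$ restricts $r$ to at most one class modulo $d/(d,j)$. So by (3.2), for $r$ running over any $R$ consecutive integers,
$$\sum_r|\mathcal K_k(m+rj)|\ll N^\varepsilon k^{1/2}\big(R\,(D,g)^{1/2}+(D,k)^{1/2}\big).\tag{7.3}$$

Let $z=e(-\beta/(k^2\sigma))$. If $\beta>0$, then $|z|\le e^{-\pi\beta}$ and $\Sigma_m=\sum_{r\ge0}z^r\mathcal K_k(m+rj)$. Splitting into blocks of length $\lceil1/\beta\rceil$ bounds $\Sigma_m$ by the right side of (7.3) with $R=1/\beta$. This proves (7.2) when $1/\beta\le k_0$. It also proves it when $k_0=1$, because then $0<|\sin\pi u|\le\pi\beta$.

If $k_0>1$, then $\mathcal K_k(m+rj)$ has period $k_0$ and mean zero as a function of $r$. Hence
$$\Sigma_m=\sum_{r=0}^{k_0-1}\frac{z^r-1}{1-z^{k_0}}\,\mathcal K_k(m+rj),$$
where for $\beta=0$ the fraction is replaced by its limit $-r/k_0$. The fractions are $O(\Lambda(-b/\sigma))$. So (7.3) with $R=k_0$ proves (7.2) in the remaining cases.

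**Step 3: the integral.** For $\operatorname{Im}s\ge0$ we have $|1-e(s)|\gg\min(1,\operatorname{dist}(s,\mathbb Z))$. Therefore, when $M\le|\sigma|\le2M$,
$$\Lambda(-b/\sigma)\ll1+\sum_{l\ne0,\ |l|\asymp b/M}\frac M{|l|\,|\sigma+b/l|}.$$
This part of $\mathcal C$ has length $O(M)$ and satisfies $\operatorname{Im}\sigma\ge M^2/2$. By convexity, its length inside any disc of radius $t$ is $O(t)$. So the integral of $|\sigma+b/l|^{-1}$ over it is $O(\log(2+1/M))$, and that of $\Lambda(-b/\sigma)$ is $O(M\log(2+1/M))$. Summing over dyadic $M\ll1/(kN)$ gives
$$\int_{\mathcal C}|k\sigma|^{-1/2}\Lambda(-b/\sigma)\,|d\sigma|\ll k^{-1}N^{-1/2}\log2N.$$
By (7.1) and (7.2), the total error is
$$\ll N^\varepsilon\sum_{k\le N}(kN)^{-1/2}B_k.\tag{7.4}$$

**Step 4: the sum over $k$.** Fix $g$ and a dyadic range $Q\le k_0<2Q$. Each corresponding $k$ gives a reduced fraction $j_0/k_0$ with $\beta\ge Q|u-j_0/k_0|$. There are $O(Q)$ such fractions, and they are at least $(2Q)^{-2}$ apart. The sum of $\min(1/\beta,k_0)$ over these $k$ is therefore $O(Q\log2Q)$.

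Combining this with (3.4), we get for $1\le M\le N$
$$\sum_{k\le M}B_k\ll MN^\varepsilon+\log(2N)\sum_{g\le M}(D,g)^{1/2}\frac Mg\ll MN^\varepsilon.$$
By partial summation, (7.4) is $O(N^\varepsilon)$. This proves Theorem 2. ∎
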